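\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corol}{Corollary}

\newcommand{\Exp}{{\sf E}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\title{The threshold for the $H$-space of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $H$-space of a graph is the $\FF$-span of the edge sets of its copies of $H$. For every fixed graph $H$, we find the threshold probability for the $H$-space of $G(n,p)$ to be as large as the parities of $H$ allow. It coincides with the threshold for two obvious covering conditions. This answers a question of Baron and Kahn, and was previously known for strictly $2$-balanced $H$. We also show that the exact version of this statement, proposed as a question by Dubroff and Kahn, is false.
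\end{abstract}

\section{Introduction}

Let $H$ be a fixed graph with $e(H)\geq 1$ edges and no isolated vertices. We identify sets of edges of a graph $G$ with vectors in $\FF^{E(G)}$. The {\it $H$-space} $\cC_H(G)$ is the subspace spanned by the copies of $H$ in $G$. Let us call $H$ {\it Eulerian} if all its degrees are even (it need not be connected). There are two evident restrictions on a member of $\cC_H(G)$: its degrees are even if $H$ is Eulerian, and its size is even if $e(H)$ is even. The space of all sets of edges of $G$ that obey these restrictions is denoted by $\cW_H(G)$. For instance, if $H$ is an odd cycle, then $\cW_H(G)$ is the cycle space of $G$. These notions are due to Baron and Kahn~\cite{BK}, who showed that $\cC_H(K_n)=\cW_H(K_n)$ for all large $n$.\\

We determine when this equality survives in the binomial random graph $G(n,p)$ on $[n]=\{1,\ldots,n\}$. Before giving the answer, we recall what is known. As usual, {\it whp} means `with probability tending to $1$ as $n\to\infty$'. Following~\cite{DK}, we write
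\begin{itemize}
\item $G\in\cT_H$, if $\cC_H(G)=\cW_H(G)$;
\item $G\in\cQ_H$, if every edge of $G$ lies in a copy of $H$;
\item $G\in\cR_H$, if either $H$ is Eulerian or every vertex of $G$ has odd degree in some copy of $H$.
\end{itemize}
If $p\geq 2\ln n/n$, then whp $G(n,p)$ has no isolated vertices and each of its edges lies in an even cycle (see~\cite[Section 3]{DK}). Even cycles belong to $\cW_H$, and so do paths with two edges when $H$ is not Eulerian. Therefore,
\begin{equation}
\text{if }p\geq \frac{2\ln n}{n},\text{ then whp }G(n,p)\notin\cT_H\setminus(\cQ_H\cap\cR_H).
\label{necessary}
\end{equation}

The problem is whether these necessary conditions are sufficient. DeMarco, Hamm and Kahn~\cite{DHK} proved that
\begin{equation}
\max_p\,\Prob\bigl(G(n,p)\in\cQ_H\setminus\cT_H\bigr)\to 0
\label{exact}
\end{equation}
for $H=K_3$, which settled a case of a conjecture of Kahle~\cite{Kahle} on the homology of random clique complexes. Baron and Kahn~\cite{BK} proved (\ref{exact}) for odd cycles. The most general result is due to Dubroff and Kahn~\cite{DK}: (\ref{exact}) holds if $H$ is {\it strictly $2$-balanced}, that is, if the maximum $m_2(H)$ of $\frac{e(F)-1}{|V(F)|-2}$ over subgraphs $F\subset H$ with at least three vertices is attained only at $F=H$.

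Baron and Kahn asked whether (\ref{exact}), with $\cQ_H\cap\cR_H$ in place of $\cQ_H$, holds for every $H$. This exact form is false~\cite{DK}, and we return to it below. They also proposed the following threshold form. Let
$$
p_{\cQ}=\inf\bigl\{p_0:\ \Prob(G(n,p)\in\cQ_H\cap\cR_H)\geq 1/2\text{ for all }p\geq p_0\bigr\}.
$$
Is it true that, for every $H$ and $p\gg p_{\cQ}$, whp $G(n,p)\in\cT_H$?\\

We show that it is, and give the threshold explicitly. Let $R\subset V(H)$ be either a single vertex or the two ends of an edge. For a non-empty $A\subset V(H)\setminus R$, let $e_R(A)$ be the number of edges of $H$ inside $A\cup R$ with at least one end in $A$. We call $A$ {\it grounded} if some edge joins $A$ to $R$. Set $\ell_R(A)=\ln n$ if $A$ is grounded, and $\ell_R(A)=1$ otherwise. Let
$$
p_R=\max_{A:\ e_R(A)\geq 1}\left(\frac{\ell_R(A)}{n^{|A|}}\right)^{1/e_R(A)},
$$
where an empty maximum is $0$. This is the expression in Spencer's theorem on thresholds for extension statements~\cite{Spencer}. Finally, let
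$$
p_H=\max\left\{\min_{xy\in E(H)}p_{\{x,y\}},\ \ \min_{z:\ \deg_H z\text{ is odd}}p_{\{z\}}\right\},
$$
where the second term is omitted if $H$ is Eulerian.

\begin{theorem}
Let $H$ be any graph with at least one edge and no isolated vertices.
\begin{enumerate}
\item If $p\gg p_H$, then whp $G(n,p)\in\cT_H$.
\item If $\frac1n\leq p\ll p_H$, then whp $G(n,p)\notin\cQ_H\cap\cR_H$. In particular, if $\frac{2\ln n}{n}\leq p\ll p_H$, then whp $G(n,p)\notin\cT_H$.
\end{enumerate}
\label{main}
\end{theorem}

Every vertex of $H$ has a neighbour, and in an Eulerian $H$ every edge meets another edge. So sets $A$ of size one give the first inequality in
\begin{equation}
\frac{\ln n}{n}\leq p_H\leq\left(\frac{\ln n}{n}\right)^{1/e(H)},
\label{range}
\end{equation}
and the second one is immediate from the definition.

\begin{corol}
For every $H$, we have $p_{\cQ}=\Theta(p_H)$. Hence, if $p\gg p_{\cQ}$, then whp $G(n,p)\in\cT_H$.
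\end{corol}

\begin{proof}
If $p_{\cQ}\ll p_H$ along a subsequence, then $p=\max\{2p_{\cQ},1/n\}\ll p_H$ by (\ref{range}), and Theorem~\ref{main}.2 contradicts the definition of $p_{\cQ}$. On the other hand, Theorem~\ref{main}.1 and (\ref{necessary}) show that whp $G(n,p)\in\cQ_H\cap\cR_H$ whenever $p\gg p_H$. So $p_{\cQ}=O(p_H)$.
\end{proof}

For example, let $H$ be $K_4$ with a pendant edge. Then $p_H=n^{-1/2}(\ln n)^{1/6}$, which is much smaller than $n^{-1/m_2(H)}=n^{-2/5}$. This gap is the main difficulty. The proofs in~\cite{DHK,BK,DK} begin by showing that every vector orthogonal to $\cC_H$ is close to a vector orthogonal to $\cW_H$. For this they use sparse regularity, transference or hypergraph containers, which need $p$ to be at least of order $n^{-1/m_2(H)}$. We also begin with an approximate statement of this kind, but obtain it by linear algebra, at any density at which pairs of vertices extend to copies of $H$.\\

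Let us now return to the exact form. In the counterexample of Dubroff and Kahn, with probability bounded away from $0$, all copies of $H$ in $G(n,p)$ share the same copy of $K_5$. To exclude this, they introduced the class $\cS_H$ of graphs in which no two edges lie in exactly the same copies of $H$, and asked whether, for every $H$,
$$
\max_p\,\Prob\bigl(G(n,p)\in(\cQ_H\cap\cR_H\cap\cS_H)\setminus\cT_H\bigr)\to 0.
$$
The answer is negative, and the limit can even be $1$.

\begin{theorem}
There exist a connected graph $H$ on $30$ vertices and $p=p(n)$ such that whp $G(n,p)\in(\cQ_H\cap\cR_H\cap\cS_H)\setminus\cT_H$.
\label{counter}
\end{theorem}

Note that Theorem~\ref{main} gives the threshold up to a constant factor, so for strictly $2$-balanced $H$ the result (\ref{exact}) is more precise. For general $H$, we do not know whether the thresholds for $\cT_H$ and for $\cQ_H\cap\cR_H$ are asymptotically equal whenever the latter is sharp.

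Section~\ref{sc:main} contains the proof of Theorem~\ref{main}, and Section~\ref{sc:counter} contains the proof of Theorem~\ref{counter}.

\section{Proof of Theorem~\ref{main}}
\label{sc:main}

We write $G=G(n,p)$. Until Section~\ref{sc:below}, we assume that $p\gg p_H$.

It is convenient to pass to orthogonal complements. For $f:E(G)\to\FF$ and a set of edges $F$, let $f(F)$ be the sum of $f$ over $F$. We call $f$ {\it $H$-even} if $f(F)=0$ for every copy $F$ of $H$ in $G$. We call $f$ {\it trivial} on a subgraph of $G$ if, on all edges of this subgraph,
\begin{equation}
f(uv)=\gamma(u)+\gamma(v)+c
\label{trivial}
\end{equation}
for some $\gamma:[n]\to\FF$ and $c\in\FF$, where $\gamma\equiv0$ unless $H$ is Eulerian, and $c=0$ unless $e(H)$ is even. The functions that are trivial on $G$ form the orthogonal complement of $\cW_H(G)$. Thus they are $H$-even, and $G\in\cT_H$ if and only if every $H$-even function is trivial on $G$. It is enough to prove the following.

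\begin{lemma}
Let $Z\subset[n]$ be a fixed set of size $\lfloor n/4\rfloor$. Then whp every $H$-even function on $G$ is trivial on $G-Z$.
\label{outside}
\end{lemma}

\subsection{Reduction to Lemma~\ref{outside}}

Apply Lemma~\ref{outside} to three disjoint sets $Z_1,Z_2,Z_3$, and let $B$ be the set of the remaining vertices. Since $p\gg\ln n/n$, whp $G[B]$ is connected and not bipartite, and every vertex has a neighbour in $B$. Let $f$ be $H$-even, and let $(\gamma_i,c_i)$ represent it on $G-Z_i$ as in (\ref{trivial}).

Summing $f$ over an odd cycle in $B$, we get $c_1=c_2=c_3$. By connectivity, the functions $\gamma_i$ differ on $B$ by constants, so we may assume that they agree on $B$. For $v\notin Z_i$, the value $\gamma_i(v)$ is then determined by the value of $f$ on an edge from $v$ to $B$, and so does not depend on $i$. Every edge avoids one of the sets $Z_i$. Hence $f$ is trivial on $G$, and Theorem~\ref{main}.1 follows. $\Box$\\

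The plan of the proof of Lemma~\ref{outside} is as follows. If a pair $uv$ is completed to a copy of $H$ by a set of edges $a(u,v)$, then $f(uv)=f(a(u,v))$ whenever $uv$ is an edge. So we want the sums of the vectors $a(u,v)$ over $4$-cycles to lie in $\cC_H(G)$. A random vertex can be regarded as two independent random vertices glued together, and this puts a random sample of such sums into $\cC_H(G)$. In Section~\ref{sc:sampling}, we show that a sample of this kind spans almost all the sums. Section~\ref{sc:extensions} provides the required extensions. In Section~\ref{sc:proof}, we deduce (\ref{trivial}) for almost all pairs in a part of $Z$, then for all pairs in a smaller part, and then for all pairs outside $Z$. In the last step, we reach first the edges with one end in this smaller part and then the others, as is done for weak saturation in random graphs in~\cite{KS,KZ}.

A {\it $q$-random subset} of a set contains each element independently with probability $q$. We will use Harris' inequality~\cite{Harris}: decreasing properties of such a subset are non-negatively correlated.

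\subsection{Sampling the entries of a matrix}
\label{sc:sampling}

If $v_0,v_1,\ldots,v_D$ are independent identically distributed random vectors, then
\begin{equation}
\Prob\bigl(v_0\notin\langle v_1,\ldots,v_D\rangle\bigr)\leq\frac{1}{D}\,\Exp\dim\langle v_1,\ldots,v_D\rangle.
\label{sample}
\end{equation}
Indeed, the expected dimension is the sum of the probabilities $\Prob(v_j\notin\langle v_1,\ldots,v_{j-1}\rangle)$, and none of them is smaller than the left-hand side. This observation is standard; arguments of this type appear in matroid sampling~\cite{Karger} and in the study of random complexes~\cite{HKP}. We need a version in which the sampled entries of a matrix are confined to a few rows and columns.

\begin{claim}
Let $K$ be a fixed positive integer, and let $N,m,D,d$ be functions of $n$ such that
$$
m=o(N),\qquad D\leq m,\qquad d=o(mD),\qquad d\,(D/m)^K=o(1).
$$
Let $|I|=N$, $P=I\times I$, and let $b:P\times P\to V$, where $V$ is a vector space of dimension at most $d$. Choose {\rm centres} $\alpha_1,\ldots,\alpha_{Km}\in P$ uniformly at random subject to their $2Km$ coordinates being distinct. For each centre, choose independently $D$ independent uniform elements of $P$, called its {\rm leaves}. Let $L$ be the span of all $b(\alpha,\beta)$ and $b(\beta,\alpha)$ such that $\alpha$ is a centre and $\beta$ is a leaf of $\alpha$. Then whp $b(\alpha,\beta)\in L$ for all but $o(|P|^2)$ pairs $(\alpha,\beta)$.
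\label{matrix}
\end{claim}

\begin{proof}
Let $L_k$ be the span of the vectors contributed by the first $km$ centres. We construct random sets $P\times P=\Pi_0\supset\Pi_1\supset\ldots\supset\Pi_K$, where $\Pi_k$ depends only on the first $km$ centres, their leaves and some auxiliary randomness. Let $d_k$ be the dimension of the span of $b(\Pi_k)$ in $V/L_k$. We will ensure that
\begin{equation}
\Exp d_{k+1}\leq\frac{D}{m}\,\Exp d_k,\qquad
\frac{\Exp|\Pi_k\setminus\Pi_{k+1}|}{|P|^2}\leq\frac{2\,\Exp d_k}{mD}+o(1).
\label{recursion}
\end{equation}
Since $d_0\leq d$, it follows that whp $d_K=0$ and $|\Pi_K|=(1-o(1))|P|^2$, as required.

Condition on everything used to construct $\Pi_k$ and $L_k$. For $\alpha\in P$ and $\boldsymbol\beta=(\beta_1,\ldots,\beta_D)\in P^D$, let $W(\alpha,\boldsymbol\beta)$ be the span of those entries $b(\alpha,\beta_j)$, $b(\beta_j,\alpha)$ whose positions belong to $\Pi_k$. Let $W_1,\ldots,W_m$ be these spaces for the next $m$ centres and their leaves. They are exchangeable, and their sum has dimension at most $d_k$ modulo $L_k$. The dimensions of $W_s$ modulo $L_k+\sum_{s'\neq s}W_{s'}$, $s\in[m]$, add up to at most $d_k$. Hence the expected dimension of $W_m$ modulo
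$$
L':=L_k+W_1+\ldots+W_{m-1}\subset L_{k+1}
$$
is at most $d_k/m$.

Now condition also on the first $m-1$ of these centres and their leaves, and work in $V/L'$. The remaining centre is uniform on the set $P'$ of pairs of distinct unused indices, and $|P'|=(1-o(1))|P|$. Therefore,
$$
\kappa:=\frac{1}{|P|}\sum_{\alpha\in P'}\Exp_{\boldsymbol\beta}\dim W(\alpha,\boldsymbol\beta),
$$
where $\boldsymbol\beta$ is uniform on $P^D$, has expectation at most $d_k/m$ over the choice of those $m-1$ centres and their leaves.

{\it Rows.} For every $\alpha\in P'$, draw an auxiliary uniform $\boldsymbol\beta^{\alpha}\in P^D$, and set $W_\alpha=W(\alpha,\boldsymbol\beta^\alpha)$. Let
$$
\Pi'=\{(\alpha,\beta)\in\Pi_k\cap(P'\times P'):\ b(\alpha,\beta)\in W_\alpha\}.
$$
Apply (\ref{sample}) to each row $\alpha\in P'$, with the entries outside $\Pi_k$ replaced by $0$. We get that, in expectation, at most $\frac{\kappa}{D}|P|^2$ positions of $\Pi_k\cap(P'\times P')$ are not in $\Pi'$.

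{\it Columns.} Draw one more uniform $\boldsymbol\rho=(\rho_1,\ldots,\rho_D)\in P^D$, and set
$$
W=\sum_{j:\ \rho_j\in P'}W_{\rho_j},\qquad \Pi_{k+1}=\{(\alpha,\beta)\in\Pi':\ b(\alpha,\beta)\in W\}.
$$
Then $d_{k+1}\leq\dim W$ and $\Exp\dim W\leq D\kappa$. Apply (\ref{sample}) to a column $\beta\in P'$ sampled in the rows $\rho_1,\ldots,\rho_D$, with the entries outside $\Pi'$ replaced by $0$. The sampled vectors belong to $W$ by the definition of $\Pi'$, and they also belong to $W(\beta,\boldsymbol\rho)$. So the expected number of positions of $\Pi'\setminus\Pi_{k+1}$ in this column is at most $\frac{|P|}{D}\Exp\dim W(\beta,\boldsymbol\rho)$. Summing over $\beta\in P'$, we get $\Exp|\Pi'\setminus\Pi_{k+1}|\leq\frac{\kappa}{D}|P|^2$. This proves (\ref{recursion}).
\end{proof}

\subsection{Extensions}
\label{sc:extensions}

Let $R\subset V(H)$ be a vertex or the two ends of an edge. Let $U$ be a set of $\Theta(n)$ vertices, partitioned into almost equal parts $U_a$, $a\in V(H)\setminus R$, and let $G_0$ be a graph on $U$. An {\it $R$-frame} is a tuple $t=(t_a)\in\prod_a U_a$ such that $t_at_{a'}\in E(G_0)$ for every edge $aa'$ of $H-R$. (If $R=V(H)$, the only frame is the empty tuple.) Given sets $\xi_r\subset U$, $r\in R$, we say that $t$ {\it fits} them if $t_a\in\xi_r$ for every edge $ra$ of $H$ with $r\in R$, $a\notin R$.

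So, if a frame fits the neighbourhoods of $|R|$ vertices outside $U$, then together with them it gives a copy of $H$, apart from the edge inside $R$ when $|R|=2$. The next claim is the usual computation for extensions~\cite{Spencer}, carried out conditionally on $G_0$.

\begin{claim}
Let $q\gg p_R$, let $\Gamma$ be a graph on $U$ with $o(n^2)$ non-edges, and let $E(G_0)$ be a $q$-random subset of $E(\Gamma)$. Then whp the set $\cF$ of $R$-frames is non-empty and has the following property. For every $\cF'\subset\cF$ with $|\cF'|\geq|\cF|/4$, the probability that no member of $\cF'$ fits independent $q$-random sets $\xi_r\subset U$, $r\in R$, is at most $n^{-10}$.
\label{frames}
\end{claim}

\begin{proof}
Let $H-R$ have $k$ vertices and $e_0$ edges, and let $e_1$ edges of $H$ join it to $R$. By the definition of $p_R$, every non-empty $A\subset V(H)\setminus R$ satisfies
$$
\mu_A:=n^{|A|}q^{e_R(A)}\gg\ell_R(A).
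$$
We have $\Exp|\cF|=\Theta(n^kq^{e_0})$. Classifying pairs of tuples by the set $A$ of coordinates in which they agree, we get $\Var|\cF|/(\Exp|\cF|)^2=O(\sum_A\mu_A^{-1})=o(1)$. So whp $|\cF|=\Theta(n^kq^{e_0})$. If $e_1=0$, then every frame fits, and we are done.

Let $e_1\geq1$ and $\mu=n^kq^{e_0+e_1}$. Let $\Delta=\Delta(G_0)$ be the sum of the probabilities that both $t$ and $t'$ fit, over all ordered pairs of frames $t,t'$ that agree on a grounded set of coordinates (this includes $t=t'$). All other pairs of frames fit independently. We have
$$
\Exp\Delta=O\Biggl(\sum_{A\text{ grounded}}n^{2k-|A|}q^{2(e_0+e_1)-e_R(A)}\Biggr)=O\Biggl(\sum_{A\text{ grounded}}\frac{\mu^2}{\mu_A}\Biggr)=o\left(\frac{\mu^2}{\ln n}\right).
$$
By Markov's inequality, whp $\Delta=o(\mu^2/\ln n)$. Fix such a $G_0$. For every $\cF'$ as in the statement, the expected number $\mu'$ of its members that fit is $\Theta(\mu)$. By Janson's inequality~\cite[Theorem 2.14]{JLR}, none of them fits with probability at most $\exp[-(\mu')^2/(2\Delta)]\leq n^{-10}$.
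\end{proof}

\subsection{Proof of Lemma~\ref{outside}}
\label{sc:proof}

Let $\omega=\min\{(p/p_H)^{1/4},\ln n\}$ and $q=\omega p_H$. Then $\omega\to\infty$ and $nq\gg\ln n$. Fix an edge $xy$ of $H$ with $q\gg p_{\{x,y\}}$. If $H$ is not Eulerian, fix also a vertex $z$ of odd degree with $q\gg p_{\{z\}}$. When we say that an $\{x,y\}$-frame fits $(\xi,\eta)$, the first set corresponds to $x$.

Since $\omega^2q=o(p)$, we may assume that $G$ contains any fixed number of independent copies of $G(n,O(\omega^2q))$, which we call {\it layers}. Each time we draw random edges below, they come from a new layer, and we condition on all previous choices. The vertex sets and graphs that we construct depend only on these choices. In particular, {\it they do not depend on the $H$-even function $f$}.

\subsubsection{Almost all pairs in a part of $Z$}
\label{sc:almost}

Split $Z$ into two almost equal parts $U$ and $X$. We show that whp there is a graph $\Gamma$ on $X$ with $o(n^2)$ non-edges, independent of the layers used later, with the following property. For every $H$-even $f$, there exist $\gamma,\gamma':X\to\FF$ such that
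\begin{equation}
f(uv)=\gamma(u)+\gamma'(v)=\gamma(v)+\gamma'(u)\quad\text{for all }uv\in E(\Gamma)\cap E(G).
\label{additive}
\end{equation}

Set
$$
K=3e(H),\qquad m=\lceil n/\omega\rceil,\qquad D=\lceil\omega^2nq\rceil,\qquad d=n^2q,\qquad N=|X|+Km.
$$
Then $d\leq mD/\omega$ and, by (\ref{range}), $D/m\leq n^{-1/e(H)+o(1)}$. So these parameters satisfy the conditions of Claim~\ref{matrix}.

Let $I$ be an auxiliary set of size $N$. Let $G^*$ be the graph on $U\sqcup I$ that consists of a $q$-random graph on $U$ and of edges from each $i\in I$ to its own $q$-random set $\xi_i\subset U$. Whp $G^*$ has at most $d$ edges. By Claim~\ref{frames} and the union bound, whp for all distinct $i,j\in I$ some $\{x,y\}$-frame fits $(\xi_i,\xi_j)$. Thus we can choose a vector $a(i,j)\in V:=\FF^{E(G^*)}$ such that $a(i,j)$ and the pair $ij$ together form a copy of $H$ whose other vertices lie in $U$. Let $a(i,i)=0$. Define
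$$
b\bigl((i,i'),(j,j')\bigr)=a(i,j)+a(i',j)+a(i,j')+a(i',j')
$$
if $i,i',j,j'$ are distinct, and let $b$ be $0$ otherwise. Choose centres and leaves as in Claim~\ref{matrix}, and let $L\subset V$ be the resulting subspace.

We now glue together the two indices of each centre. Let $\varphi:I\to X$ be a surjection, depending only on the centres, that identifies these $Km$ pairs and nothing else. Extend it by the identity on $U$. Let $G_1$ be the graph on $Z$ that consists of
\begin{itemize}
\item the images under $\varphi$ of the edges of $G^*$;
\item the edges $\varphi(i)\varphi(j)$, where $(i,i')$ is a centre and $j\notin\{i,i'\}$ is a coordinate of one of its leaves.
\end{itemize}
We also denote by $\varphi$ the induced linear map $V\to\FF^{E(G_1)}$.

Let us check that $G_1$ can be placed inside a layer. Condition on the centres only. The coordinates of the leaves of a centre are $2D$ independent uniform elements of $I$. By the Chernoff bound, they can be coupled to lie in a $\frac{4D}{N}$-random subset of $I$ with probability $1-e^{-\Omega(D)}=1-o(1/n)$. Every vertex of $X$ has at most two preimages. So whp $G_1$ is contained in a graph whose edges appear independently, each with probability $O(q+D/N)=O(\omega^2q)$. Thus we may assume that $G_1\subset G$.

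Next, we show that
\begin{equation}
\varphi(L)\subset\cC_H(G_1).
\label{inclusion}
\end{equation}
Let $(i,i')$ be a centre, let $(j,j')$ be its leaf, and suppose that these four indices are distinct. Set $u=\varphi(i)=\varphi(i')$ and $v=\varphi(j)$. Then $u\neq v$, and the edge $uv$ of $G_1$ completes both $\varphi(a(i,j))$ and $\varphi(a(i',j))$ to copies of $H$. Hence $\varphi(a(i,j)+a(i',j))\in\cC_H(G_1)$. The same holds for $a(j,i)+a(j,i')$, and with $j'$ in place of $j$. This gives (\ref{inclusion}).

By Claim~\ref{matrix} and averaging, whp there exist $i_0,j_0\in I$ such that, for all but $o(n^2)$ pairs $(i,j)$,
\begin{equation}
a(i,j)+a(i_0,j)+a(i,j_0)+a(i_0,j_0)\in L.
\label{square}
\end{equation}
Choose a preimage $\tilde u\in I$ of each $u\in X$. Join distinct $u,v$ in $\Gamma$ if (\ref{square}) holds for both $(\tilde u,\tilde v)$ and $(\tilde v,\tilde u)$. If $f$ is $H$-even and $uv$ is an edge of $G[X]$, then $f(uv)=f(\varphi(a(\tilde u,\tilde v)))$. Moreover, $f$ vanishes on $\varphi(L)$ by (\ref{inclusion}). So (\ref{additive}) holds with
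$$
\gamma(u)=f\bigl(\varphi(a(\tilde u,j_0)+a(i_0,j_0))\bigr),\qquad\gamma'(v)=f\bigl(\varphi(a(i_0,\tilde v))\bigr).
$$

\subsubsection{All pairs in a part of $Z$}
\label{sc:all}

Here, we find whp a set $Y\subset X$ of size $\Theta(n)$ such that every $H$-even function is trivial on $G[Y]$.

After deleting $o(n)$ vertices from $X$, we may assume that every vertex of $\Gamma$ has $o(n)$ non-neighbours in $\Gamma$. A $q$-random subgraph of $\Gamma$ is then connected whp, since every set of $s\leq|X|/2$ vertices sends at least $s|X|/3$ edges of $\Gamma$ to its complement and $nq\gg\ln n$. By (\ref{additive}), $\gamma+\gamma'$ takes equal values at the ends of each edge of this subgraph. So it equals a constant $c$, and
\begin{equation}
f(uv)=\gamma(u)+\gamma(v)+c\quad\text{for all }uv\in E(\Gamma)\cap E(G).
\label{symmetric}
\end{equation}

We will use the following construction twice. Given $R$, split $X$ into almost equal parts $X_1,X_2$. Draw a $q$-random subgraph of $\Gamma[X_1]$, and let $\cF$ be its set of $R$-frames. Whp it has the property from Claim~\ref{frames}. Call $u\in X_2$ {\it good} if at least $\frac34|\cF|$ frames lie inside the neighbourhood $N_\Gamma(u)$. Each frame lies inside $N_\Gamma(u)$ for all but $o(n)$ vertices $u\in X_2$, so all but $o(n)$ of these vertices are good. Finally, draw edges from every good $u$ to a $q$-random set $\xi_u\subset X_1$.\\

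{\it First, if $H$ is not Eulerian, we get rid of $\gamma$.} Use the construction with $R=\{z\}$. Let $O$ be the set of vertices of odd degree in $H$ other than $z$. Suppose that $u$ is good, and a frame $t$ inside $N_\Gamma(u)$ fits $\xi_u$. Then we get a copy of $H$ in $\Gamma\cap G$, and (\ref{symmetric}) implies
\begin{equation}
\gamma(u)=\sum_{a\in O}\gamma(t_a)+c\,e(H).
\label{odd}
\end{equation}
Let $\mathcal{A}$ be the linear space of all $(\gamma,c)\in\FF^X\times\FF$ that satisfy all the equations (\ref{odd}).

Fix $g:X_1\to\FF$. The sum $\sum_{a\in O}g(t_a)$ takes some value $\sigma_g$ on at least half of the frames. For a good $u$, at least $|\cF|/4$ frames have this value and lie inside $N_\Gamma(u)$. The probability that none of them fits $\xi_u$ is at most $n^{-10}$, independently for different $u$. So this happens for more than $n/\ln n$ good vertices with probability at most $2^ne^{-10n}$. By the union bound over $g$, whp for every $(\gamma,c)\in\mathcal{A}$ the function $\gamma$ takes the same value on all but at most $n/\ln n$ good vertices.

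Restrict $\gamma$ to the good vertices and subtract this value. Since there are $\Theta(n)$ good vertices, this operation is linear on $\mathcal{A}$. Its image is a linear space in which every support has size at most $n/\ln n$. A uniformly random member of this space is non-zero at each point of the union of the supports with probability $1/2$. Hence this union has size at most $2n/\ln n$. Replace $X$ by the set of good vertices outside the union, and $\Gamma$ by its restriction to this set. Now, for every $H$-even $f$, the function $\gamma$ in (\ref{symmetric}) is constant, and we may take $\gamma\equiv0$.\\

{\it Second, for every $H$, we get rid of $\Gamma$.} Use the construction with $R=\{x,y\}$, and let $Y$ be the set of good vertices. For distinct $u,v\in Y$, at least half of the frames lie inside $N_\Gamma(u)\cap N_\Gamma(v)$. Whp, for all such $u,v$, one of these frames fits $(\xi_u,\xi_v)$. So every edge $uv$ of $G[Y]$ lies in a copy of $H$ whose other edges belong to $\Gamma\cap G$. Since $H$ is Eulerian or $\gamma\equiv0$, summing (\ref{symmetric}) over these other edges gives
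$$
f(uv)=\gamma(u)+\gamma(v)+c+c\,e(H).
$$
Whp one more layer contains an edge of $\Gamma[Y]$. Comparing the last equality with (\ref{symmetric}) on this edge, we get $c\,e(H)=0$. Thus $f$ is trivial on $G[Y]$.

\subsubsection{All pairs outside $Z$}

Subtracting from $f$ a function that is trivial on $G$, we may assume that $f$ vanishes on $G[Y]$. Split $Y$ into three almost equal parts $Y_0,Y_1,Y_2$. We first prove that whp, for all such $f$,
\begin{equation}
\text{for every }v\notin Z,\ f\text{ is constant on the edges of }G\text{ between }v\text{ and }Y_2.
\label{star}
\end{equation}

Draw a $q$-random graph on $Y_0$ and consider its $\{x,y\}$-frames. We may assume that they have the property from Claim~\ref{frames}. Draw edges
\begin{itemize}
\item from each $v\notin Z$ to a $q$-random set $\xi_v\subset Y_0$ and to an $\omega q$-random set $S_v\subset Y_1$;
\item from each $u\in Y_1$ to a union $\eta_u$ of two independent $q$-random subsets of $Y_0$;
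\item from each $u\in Y_2$ to a $q$-random set $\eta_u\subset Y_0$.
\end{itemize}
Fix $v\notin Z$, and condition on $\xi=\xi_v$ and $S=S_v$. Below, $\eta$ and $\eta'$ are independent $q$-random subsets of $Y_0$. By the Chernoff bound, Claim~\ref{frames} and Markov's inequality, with probability $1-O(n^{-5})$ we have
\begin{equation}
|\xi|\leq 2nq,\qquad |S|=\Theta(\omega nq),\qquad\Prob_\eta\bigl(\text{no frame fits }(\xi,\eta)\bigr)\leq n^{-5}.
\label{typical_star}
\end{equation}
Assume that (\ref{typical_star}) holds. For a frame $t$ that fits $(\xi,Y_0)$, let $s(t)$ be the set of edges $vt_a$, $a\in N_H(x)\setminus\{y\}$. These vectors lie in a space of dimension $|\xi|$. Since $f$ vanishes on $G[Y]$, for $u\in Y_1\cup Y_2$,
\begin{equation}
\text{if }vu\in E(G)\text{ and }t\text{ fits }(\xi,\eta_u),\text{ then }f(vu)=f(s(t)).
\label{transfer}
\end{equation}
Let $M$ be the span of the vectors $s(t)+s(t')$, where $t$ and $t'$ fit $(\xi,\eta_u)$ for the same $u\in S$. By (\ref{transfer}), $f$ vanishes on $M$.

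Call a set $\zeta\subset Y_0$ {\it pure} if all frames $t$ that fit $(\xi,\zeta)$ have the same $s(t)$ modulo $M$. Reveal the sets $\eta_u$, $u\in S$, one by one, and let $M$ grow accordingly. The probability that $\eta\cup\eta'$ is not pure can only decrease in this process. As long as it exceeds $1/10$, the next step increases $\dim M$ with probability at least $1/10$. But there are at most $2nq$ increases in $\Theta(\omega nq)$ steps. So, by the Chernoff bound, with probability $1-O(n^{-5})$ the final $M$ satisfies
$$
\Prob(\eta\cup\eta'\text{ is pure})\geq 9/10.
$$
In this case, with probability at least $4/5$, the set $\eta'$ satisfies $\Prob_\eta(\eta\cup\eta'\text{ is pure})\geq1/2$. By (\ref{typical_star}), we can fix such an $\eta'$ together with a frame $t_0$ that fits $(\xi,\eta')$. Call a frame $t$ that fits $(\xi,Y_0)$ {\it right} if $s(t)\in s(t_0)+M$, and {\it wrong} otherwise. If $\eta\cup\eta'$ is pure, then no wrong frame fits $(\xi,\eta)$. By Harris' inequality,
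$$
\Prob_\eta\bigl(\text{no right frame fits }(\xi,\eta)\bigr)\leq\frac{\Prob_\eta(\text{no frame fits }(\xi,\eta))}{\Prob_\eta(\text{no wrong frame fits }(\xi,\eta))}\leq 2n^{-5}.
$$
The sets $\eta_u$, $u\in Y_2$, have not been revealed yet. Thus, with probability $1-O(n^{-4})$, for every $u\in Y_2$ some right frame fits $(\xi,\eta_u)$. Then (\ref{transfer}) gives $f(vu)=f(s(t_0))$ for every edge $vu$ of $G$ with $u\in Y_2$. The union bound over $v$ proves (\ref{star}).\\

Let $h(v)$ be the constant in (\ref{star}). We apply Claim~\ref{frames} inside $Y_2$, with a new $q$-random graph on $Y_2$ and new edges from the vertices outside $Z$ to $Y_2$. Taking $R=\{x,y\}$, we get that whp every edge $uv$ of $G-Z$ plays the role of $xy$ in a copy of $H$ whose other vertices lie in $Y_2$. Hence
$$
f(uv)=(\deg_Hx-1)h(u)+(\deg_Hy-1)h(v).
$$
If $H$ is Eulerian, this equals $h(u)+h(v)$. If it is not, we apply Claim~\ref{frames} once more with $R=\{z\}$. Whp every $v\notin Z$ plays the role of $z$ in a copy of $H$ whose other vertices lie in $Y_2$. Since $\deg_Hz$ is odd, we get $h(v)=0$, and so $f$ vanishes on $G-Z$. In both cases, $f$ is trivial on $G-Z$. Lemma~\ref{outside} is proved. $\Box$

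\subsection{Proof of Theorem~\ref{main}.2}
\label{sc:below}

Let $1/n\leq p\ll p_H$. By (\ref{necessary}), it suffices to prove the first assertion. All terms in the definition of $p_H$ are products of powers of $n$ and $\ln n$, so their order does not depend on $n$ when $n$ is large. Hence either $p\ll p_R$ for all edges $R$ of $H$, or $H$ is not Eulerian and $p\ll p_R$ for all its vertices $R$ of odd degree. For each of these $R$, fix a set $A_R$ with
$$
n^{|A_R|}p^{e_R(A_R)}=o(\ell_R(A_R)).
$$
If some $A_R$ is not grounded, then whp $G$ has an edge but no copy of $H[A_R]$, and so $G\notin\cQ_H$. Assume that all $A_R$ are grounded.

A {\it root} is an edge of $G$ in the first case, and a vertex of $G$ in the second case. An {\it extension} of a root is an injection $R\cup A_R\to[n]$, for one of our sets $R$, that maps $R$ onto the root and maps the $e_R(A_R)$ edges to edges of $G$. It is enough to find a root without extensions.

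Let $k=n^{1/(4e(H))}$. Fix a set $B\subset[n]$ of size $\lceil\sqrt{k/p}\rceil$ in the first case and $\lceil k\rceil$ in the second case. Whp $B$ contains $k/3$ disjoint roots. Indeed, in the first case whp $G[B]$ has $(1+o(1))k/2$ edges, and only $o(k)$ of them meet another edge of $G[B]$, because $|B|p\to0$ by (\ref{range}). The expected number of extensions of roots in $B$ that use a further vertex of $B$ is $O\bigl(k\frac{|B|}{n}\ln n\bigr)=o(1)$.

It remains to consider extensions that map $A_R$ outside $B$. Condition on $G[B]$ and $G-B$, and let $\lambda$ be the conditional expectation of the number of such extensions of a given root in $B$. It depends only on $G-B$, and $\Exp\lambda=o(\ln n)$. So whp $\lambda=o(\ln n)$. Since $A_R$ is grounded, each potential extension is present with conditional probability at most $p$. By Harris' inequality, the root has none of them with probability at least $e^{-2\lambda}=n^{-o(1)}$. These events are independent for disjoint roots, and so whp one of them occurs. $\Box$

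\section{Proof of Theorem~\ref{counter}}
\label{sc:counter}

A {\it pendant} at a vertex $v$ is a triangle that does not contain $v$, together with an edge (the {\it stem}) from $v$ to this triangle. Pendants are {\it disjoint} if their triangles are vertex-disjoint.

To construct $H$, take an edge $xy$ and a vertex $z$. Using nine new disjoint triangles, attach four pendants at $x$, four pendants at $y$ and one pendant at $z$. Finally, add the edge $zw$, where $yw$ is one of the stems at $y$. The graph $H$ is connected, has $30$ vertices and $38$ edges, and $\deg_Hx=5$. So $\cW_H(G)$ consists of all sets of edges of even size.

Let $G=G(n,p)$, where $p=n^{-3/4+o(1)}$ is defined by
$$
\frac{n^3p^4}{2}=\lambda:=\ln n+\frac72\ln\ln n.
$$
Let us call a vertex of $G$ {\it rich} if it has $40$ disjoint pendants, and {\it poor} otherwise.

\begin{claim}
Whp $G$ has the following properties.
\begin{enumerate}
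\item Every vertex has four disjoint pendants and at least $40$ rich neighbours.
\item Poor vertices are pairwise non-adjacent and do not lie in triangles.
\item Some vertex lies in no triangle and has exactly four neighbours that lie in triangles.
\end{enumerate}
\label{properties}
\end{claim}

\subsection{Derivation from Claim~\ref{properties}}

Let $v$ be the vertex from the third property, and let $F$ be the set of the four edges from $v$ to vertices in triangles. In a copy of $H$, the vertex $v$ can only play the role of $x$, $y$ or $z$. In the first two cases the copy contains all of $F$, and in the last case it contains exactly two edges of $F$. So every member of $\cC_H(G)$ meets $F$ in an even number of edges. A set consisting of one edge of $F$ and one other edge belongs to $\cW_H(G)\setminus\cC_H(G)$. Thus $G\notin\cT_H$.

By the first property, each of the following configurations extends greedily to a copy of $H$:
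\begin{itemize}
\item[(i)] an edge $vu$ with $u$ rich, and four disjoint pendants at $v$ that avoid $u$ (here $v,u$ play the roles of $x,y$);
\item[(ii)] two disjoint pendants at $v$ (here $v$ plays the role of $z$).
\end{itemize}
Indeed, we choose the missing vertices among $x,y,z$ as unused rich neighbours of vertices that are already embedded, and attach the missing pendants at rich vertices. No added vertex is poor, and we can avoid any one prescribed vertex outside the configuration. By (i), every vertex plays the role of $x$ in some copy, and so $G\in\cR_H$.

An edge with two rich ends lies, by (i), in a copy of $H$ that avoids any prescribed third vertex. Now let $v$ be poor. Fix four disjoint pendants at $v$, and let $F_v$ be the set of their stems. If $vu$ is an edge outside $F_v$, then, by the second property, $u$ is rich and lies outside these pendants. So (i) gives a copy whose edges at $v$ are $F_v\cup\{vu\}$. By (ii), any two edges of $F_v$ are the only edges at $v$ in some copy. None of these copies contains a poor vertex other than $v$. In particular, $G\in\cQ_H$.

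Finally, let $e\neq e'$ be edges of $G$. If one of them has two rich ends, or if they have different poor ends, then one of the above copies contains exactly one of them. Let them have a common poor end $v$. If, say, $e\in F_v$, take the copy given by $e$ and an edge of $F_v\setminus\{e,e'\}$. If $e,e'\notin F_v$, take the copy given by $F_v\cup\{e\}$. In both cases the copy contains $e$ but not $e'$. Thus $G\in\cS_H$. $\Box$

\subsection{Proof of Claim~\ref{properties}}

Let $\tau=n^3p^3/6=n^{3/4+o(1)}$, so that $3\tau p=\lambda$. Call a graph {\it typical} if it has at most $n^2p$ edges, at most $\tau+n^{0.7}$ triangles, and at least $\tau-n^{0.7}$ vertex-disjoint triangles. The number of triangles in $G$ has mean $\tau+o(1)$ and variance $O(\tau)$. The expected number of pairs of intersecting triangles is $O(n^5p^6+n^4p^5)=n^{1/2+o(1)}$. So, by the inequalities of Chebyshev and Markov, whp $G-B$ is typical for all sets $B$ of at most three vertices.

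Fix such a $B$, condition on a typical $G-B$, and fix $\lceil\tau-n^{0.7}\rceil$ disjoint triangles in it. For $v\in B$, the number of these triangles that receive an edge from $v$ is binomial with mean $\lambda+o(1)$. It equals a fixed $j$ with probability
$$
(1+o(1))\,e^{-\lambda}\frac{\lambda^j}{j!}=(1+o(1))\,\frac{(\ln n)^{j-7/2}}{j!\,n}.
$$
These numbers are independent for different $v\in B$, and do not depend on $G[B]$. Therefore, on the event that all the graphs $G-B$ are typical, the expected number of
\begin{itemize}
\item vertices without four disjoint pendants is $O((\ln n)^{-1/2})$;
\item poor vertices is at most $n^{o(1)}$;
\item edges with two poor ends is at most $n^2p\cdot n^{-2+o(1)}=o(1)$;
\item triangles with a poor vertex is at most $n^3p^3\cdot n^{-1+o(1)}=o(1)$.
\end{itemize}
Since whp all degrees are $n^{1/4+o(1)}$, the first two properties follow from Markov's inequality.

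For the third property, let $J_v$ be the event that $G-v$ is typical, $v$ has exactly four neighbours in the set $T$ of vertices covered by triangles of $G-v$, and $v$ lies in no triangle. If $G-v$ is typical, then $|T|=3\tau+O(n^{0.7})$. So $v$ has exactly four neighbours in $T$ with probability $(1+o(1))\theta$, where $\theta=e^{-\lambda}\lambda^4/24$. Given this, the four neighbours form a uniformly random subset of $T$. As $4/|T|\leq p$, any two given vertices are both adjacent to $v$ with probability at most $p^2$. So $v$ lies in a triangle with probability at most $n^2p^3=o(1)$. Hence $\Prob(J_v)=(1+o(1))\theta$.

If both $J_u$ and $J_v$ hold, then $G-\{u,v\}$ has the same triangles as $G$. So it is typical, and each of $u,v$ has exactly four neighbours in its triangles. Thus $\Prob(J_u\cap J_v)\leq(1+o(1))\theta^2$. Since $n\theta=\Theta(\sqrt{\ln n})\to\infty$, Chebyshev's inequality shows that whp some $J_v$ holds. This completes the proof of Claim~\ref{properties} and of Theorem~\ref{counter}. $\Box$

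\end{document}
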